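\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bY}{\boldsymbol{Y}}

\begin{document}

\title{\bf Determinantal Martingales \\ and Bordered Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori showed that a particle system with a determinantal-martingale
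representation is determinantal, and he identified its correlation kernel.
We give a short proof of this theorem.
The determinant of the kernel is bordered by the initial positions
and expanded along the row of the earliest observed point.
Repeating this step produces one term for each assignment of
particles to the observed points, and the Markov property identifies
the sum of these terms with the correlation function.
\end{abstract}

\section{Introduction}\label{sec:intro}

The laws of several noncolliding diffusion processes, Dyson's model with
$\beta=2$ among them, are obtained from independent particles by
weighting with a determinant of martingales.
The main theorem of Katori \cite[Theorem 1.3]{Kat14} says that
such a representation makes all spatio-temporal correlation functions
determinants of one explicit kernel.
Our aim is to show that this follows from the expansion of a finite
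determinant along a row.
We begin with the setting of \cite{Kat14}.

Let $Y(t)$, $t \geq 0$, be a Markov process on an interval $S \subset \R$
with transition density $p(t,y|x)$ from $x$ to $y$, and write $\rE_v$ for the
expectation when $Y(0)=v$. Put
$\W_n(S)=\{\bx \in S^n : x_1<\cdots<x_n\}$.
Fix $N \geq 1$ and $\bu \in \W_N(S)$, and let $\xi=\sum_{j=1}^N \delta_{u_j}$.
We are given continuous functions
$\cM_\xi^{u_k}:[0,\infty)\times S \to \R$, $1 \leq k \leq N$,
with the following properties for all $1 \leq j,k \leq N$.
\begin{description}
\item[\rm (M1)] If $Y$ starts at $u_j$, then $\cM_\xi^{u_k}(t,Y(t))$, $t \geq 0$,
is a martingale.
\item[\rm (M2)] At each time $t$, the $N$ functions $\cM_\xi^{u_k}(t,\cdot)$
are linearly independent.
\item[\rm (M3)] $\rE_{u_j}[\cM_\xi^{u_k}(t,Y(t))] \to \delta_{jk}$ as $t \downarrow 0$.
\end{description}
Let $\bY=(Y_1,\dots,Y_N)$ consist of independent copies of $Y$ with
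$Y_j(0)=u_j$, and let $\rE_{\bu}$ be the corresponding expectation.
The {\it determinantal martingale} is
\begin{equation}
\cD_\xi(t,\bY(t))=\det_{1 \leq j,k \leq N}\big[\cM_\xi^{u_k}(t,Y_j(t))\big].
\label{eqn:D}
\end{equation}
By $(\Xi,\PP_\xi)$ we mean a system of unlabeled particles
$\Xi(t)=\sum_{j=1}^N \delta_{X_j(t)}$ in $S$ started at $\xi$,
with expectation $\EE_\xi$.

\begin{df}\label{df:DMR}
The process $(\Xi,\PP_\xi)$ has a determinantal-martingale representation (DMR)
associated with $(Y,\cM_\xi)$ if
\[
\EE_\xi[F(\Xi(\cdot))]
=\rE_{\bu}\bigg[F\Big(\sum_{j=1}^N \delta_{Y_j(\cdot)}\Big)\cD_\xi(T,\bY(T))\bigg]
\]
whenever $0 \leq t \leq T<\infty$ and $F$ is a bounded measurable function
of the path up to time $t$.
\end{df}

Take times $0 \leq t_1<\cdots<t_M$ and continuous compactly supported
functions $f_{t_1},\dots,f_{t_M}$ on $S$, and put $\chi_{t_m}=e^{f_{t_m}}-1$.
The {\it moment generating function} is
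\[
\Psi_\xi
=\EE_\xi\bigg[\exp\sum_{m=1}^M \int_S f_{t_m}(x)\,\Xi(t_m,dx)\bigg]
=\EE_\xi\bigg[\prod_{m=1}^M\prod_{j=1}^N\{1+\chi_{t_m}(X_j(t_m))\}\bigg].
\]
Given nonnegative integers $N_1,\dots,N_M$, let $n=\sum_m N_m$, let
$s_1 \leq \cdots \leq s_n$ be the list in which each $t_m$ occurs $N_m$ times,
and write $z_a=(s_a,x_a)$.
The {\it spatio-temporal correlation functions} $\rho_\xi$ are the
coefficients in the expansion
\begin{equation}
\Psi_\xi=\sum_{0 \leq N_1,\dots,N_M \leq N}
\int_{\prod_{m}\W_{N_m}(S)} d\bx\,
\prod_{a=1}^n \chi_{s_a}(x_a)\;\rho_\xi(z_1,\dots,z_n).
\label{eqn:rho}
\end{equation}
The {\it Fredholm determinant} of a kernel $\K$ on $[0,\infty)\times S$ is
\begin{equation}
\mathrm{Det}[1+\K\chi]=\sum_{0 \leq N_1,\dots,N_M \leq N}
\int_{\prod_{m}\W_{N_m}(S)} d\bx\,
\prod_{a=1}^n \chi_{s_a}(x_a)\det_{1 \leq a,b \leq n}[\K(z_a;z_b)].
\label{eqn:Fred}
\end{equation}
The time $t_1=0$ is allowed, with $p(0,x|u_j)\,dx=\delta_{u_j}(dx)$.
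To make this literal, we put $p(0,x|v)=\one(x=v)$, where $\one(\cdot)$ is the
indicator, and read $dx$ as $\xi(dx)$ for a variable attached to time $0$.

\begin{df}\label{df:det}
The process $(\Xi,\PP_\xi)$ is determinantal with correlation kernel $\K$ if
$\Psi_\xi=\mathrm{Det}[1+\K\chi]$ for every choice of the times and the functions.
Then $\rho_\xi(z_1,\dots,z_n)=\det_{1 \leq a,b \leq n}[\K(z_a;z_b)]$.
\end{df}

\begin{thm}[Katori \cite{Kat14}]\label{thm:main}
A process $(\Xi,\PP_\xi)$ with a DMR associated with $(Y,\cM_\xi)$
is determinantal, with correlation kernel
\begin{equation}
\K_\xi(s,x;t,y)=\int_S \xi(dv)\,p(s,x|v)\,\cM_\xi^{v}(t,y)
-\one(s>t)\,p(s-t,x|y).
\label{eqn:K}
\end{equation}
\end{thm}

Katori's proof, which develops that of Katori and Tanemura \cite{KT13} for
Dyson's model, first reduces the size of the determinantal martingale.
It then decomposes the determinants in (\ref{eqn:Fred}) into cycles,
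expands and contracts the cycles, and counts the resulting multiplicities.

Kernels of the form (\ref{eqn:K}) go back to Eynard and Mehta \cite{EM98}
and Nagao and Forrester \cite{NF98}.
Antisymmetrizing a DMR turns the multi-time density into a product of
determinants, so proofs of the Eynard--Mehta theorem also give routes to
Theorem \ref{thm:main}. The two shortest that we know are the following.
Tracy and Widom \cite[Section II]{TW04} reduce the generating function to an
$N \times N$ determinant and recognize a resolvent in its entries.
They pass to an operator determinant by $\det(I+AB)=\det(I+BA)$, and remove the
resolvent by multiplicativity and triangularity; see also \cite{Joh03,BCR15}.
Since Theorem \ref{thm:main} assumes no operator bounds, these steps and the
return to the series (\ref{eqn:Fred}) need further justification here.
Borodin and Rains \cite{BR05} work on a finite state space. They realize
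the measure as a conditional $L$-ensemble, find the kernel of such an ensemble
from complementary minors and inclusion--exclusion, and then invert a block matrix.

The proof below compares the integrands of (\ref{eqn:rho}) and (\ref{eqn:Fred})
directly. Its algebra consists of one row reduction and one row expansion
of a finite determinant.
No operator, inverse matrix, Cauchy--Binet formula, cycle decomposition
or approximation is needed.
Several of its ingredients have precedents.
Our matrix, a triangular block of transition densities with $N$ additional rows
and columns, resembles the matrix $L$ of \cite{BR05}, although ours involves
only the observed points.
Chains of transition densities occur in \cite{TW04} and \cite{Kat14}, and reading a
determinant as a sum over families of paths is the idea of
\cite{KM59,Lin73,GV85}.
The case $N=1$, $\cM_\xi\equiv 1$ of Lemma \ref{thm:expansion} is the identity
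behind Borodin's theorem that loop-free Markov chains are determinantal \cite{Bor08}.

Section \ref{sec:proof} contains the whole proof, which uses none of the
results just cited. Two remarks on its scope follow it.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}\label{sec:pre}

Let $\I_N=\{1,\dots,N\}$. A {\it site} is either an initial position $u_j$
or a spatio-temporal point $z=(s,x)$. We regard $u_j$ and $(0,u_j)$
as different sites. For $z=(s,x)$, $z'=(t,y)$ and $j,k \in \I_N$, put
\begin{align*}
q(z|u_j)&=p(s,x|u_j), & \cM_k(u_j)&=\delta_{jk},\\
q(z|z')&=\one(s>t)\,p(s-t,x|y), & \cM_k(z')&=\cM_\xi^{u_k}(t,y).
\end{align*}
In this notation (\ref{eqn:K}) reads
\begin{equation}
\K_\xi(z;z')=\sum_{k=1}^N q(z|u_k)\cM_k(z')-q(z|z').
\label{eqn:K2}
\end{equation}

Fix times $0 \leq s_1 \leq \cdots \leq s_n$ and let $z_a=(s_a,x_a)$.
We think of $\bj=(j_1,\dots,j_n) \in \I_N^n$ as the statement that
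particle $j_a$ is seen at $z_a$, and we record where each particle was last seen:
$\bw^0=(u_1,\dots,u_N)$, and $\bw^a$ is $\bw^{a-1}$ with its
$j_a$-th entry replaced by $z_a$. The {\it weight} of $\bj$ is
\begin{equation}
W_{\bj}(z_1,\dots,z_n)
=\bigg\{\prod_{a=1}^n q(z_a|w^{a-1}_{j_a})\bigg\}
\det_{1 \leq j,k \leq N}[\cM_k(w^n_j)].
\label{eqn:W}
\end{equation}
We call $\bj$ {\it admissible} if no particle is seen twice at the same time,
that is, if the pairs $(s_a,j_a)$ are distinct.
Otherwise two successive sightings $z_a,z_b$ of some particle are simultaneous,
and the factor $q(z_b|z_a)$ vanishes. Thus
\begin{equation}
W_{\bj}=0 \quad \text{unless $\bj$ is admissible.}
\label{eqn:zero}
\end{equation}

\subsection{Lemmas}\label{sec:lemmas}

\begin{lem}\label{thm:expansion}
For all $x_1,\dots,x_n \in S$,
\[
\det_{1 \leq a,b \leq n}[\K_\xi(z_a;z_b)]
=\sum_{\bj \in \I_N^n} W_{\bj}(z_1,\dots,z_n).
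\]
\end{lem}

\begin{lem}\label{thm:Markov}
If $\bj$ is admissible, $T \geq s_n$, and $g_1,\dots,g_n$ are bounded measurable
functions on $S$, then
\begin{equation}
\rE_{\bu}\bigg[\prod_{a=1}^n g_a(Y_{j_a}(s_a))\;\cD_\xi(T,\bY(T))\bigg]
=\int_{S^n} d\bx\,\prod_{a=1}^n g_a(x_a)\;W_{\bj}(z_1,\dots,z_n),
\label{eqn:Markov}
\end{equation}
and the integral converges absolutely.
\end{lem}

Lemma \ref{thm:expansion} is algebraic. The only property of $q$ that it uses is
that $q(z|z')$ vanishes unless $z$ is later than $z'$.
Lemma \ref{thm:Markov} is a computation for one particle at a time.

\subsection{Proof of Lemma \ref{thm:expansion}}

For any list of sites $\bw=(w_1,\dots,w_N)$, consider the bordered determinant
\[
B(\bw;z_1,\dots,z_n)=\det
\begin{pmatrix}
\cM_k(w_j) & \cM_k(z_b)\\[2pt]
-q(z_a|w_j) & -q(z_a|z_b)
\end{pmatrix}
\]
of size $N+n$. Its rows are indexed by $k \in \I_N$ and then $1 \leq a \leq n$,
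and its columns by the sites $w_1,\dots,w_N,z_1,\dots,z_n$.

If $\bw=\bw^0$, the upper left block is the identity matrix.
For each $a$ and $k$, add $q(z_a|u_k)$ times row $k$ to row $N+a$.
The lower left block becomes zero, and by (\ref{eqn:K2}) the lower right block
becomes $[\K_\xi(z_a;z_b)]$. Hence
\begin{equation}
\det_{1 \leq a,b \leq n}[\K_\xi(z_a;z_b)]=B(\bw^0;z_1,\dots,z_n).
\label{eqn:border}
\end{equation}

For general $\bw$ and $n \geq 1$, expand $B$ along row $N+1$.
Since $s_1$ is the earliest time, $q(z_1|z_b)=0$ for every $b$,
and only the entries $-q(z_1|w_j)$ contribute.
In the minor of such an entry, move the column of $z_1$ from position $N$ to
position $j$, which the column of $w_j$ has vacated.
The signs of the entry, the cofactor and this move multiply to
$(-1)(-1)^{N+1+j}(-1)^{N-j}=1$. Therefore
\begin{equation}
B(\bw;z_1,\dots,z_n)
=\sum_{j=1}^N q(z_1|w_j)\,B(\bw^{(j)};z_2,\dots,z_n),
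\label{eqn:rec}
\end{equation}
where $\bw^{(j)}=(w_1,\dots,w_{j-1},z_1,w_{j+1},\dots,w_N)$.
Apply (\ref{eqn:rec}) $n$ times to (\ref{eqn:border}), calling the $a$-th
summation index $j_a$. The $a$-th step contributes $q(z_a|w^{a-1}_{j_a})$
and changes $\bw^{a-1}$ into $\bw^a$.
The determinant left at the end is $\det[\cM_k(w^n_j)]$,
so the term indexed by $\bj$ is (\ref{eqn:W}). \qed

\subsection{Proof of Lemma \ref{thm:Markov}}

Let $A_j=\{a : j_a=j\}$. We claim that, for $j,k \in \I_N$,
\begin{multline}
\rE_{u_j}\bigg[\prod_{a \in A_j} g_a(Y(s_a))\;\cM_\xi^{u_k}(T,Y(T))\bigg]\\
=\int_{S^{A_j}}\prod_{a \in A_j}
\Big\{dx_a\,g_a(x_a)\,q(z_a|w^{a-1}_j)\Big\}\,\cM_k(w^n_j).
\label{eqn:one}
\end{multline}
If $A_j$ is empty, the LHS does not depend on $T$ by (M1), and so by (M3) it equals
$\delta_{jk}=\cM_k(u_j)$, which is the RHS.
Otherwise let $b=\max A_j$, so that $w^n_j=z_b$.
By (M1) we may replace $T$ by $s_b$ in the LHS.
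The times $s_a$, $a \in A_j$, increase strictly, and by the Markov property
the joint density of $Y$ at these times is $\prod_{a \in A_j} q(z_a|w^{a-1}_j)$.
This proves (\ref{eqn:one}). The integral converges absolutely because
$\cM_\xi^{u_k}(s_b,Y(s_b))$ is integrable.

Now put $k=\sigma(j)$ in (\ref{eqn:one}), multiply over $j \in \I_N$,
and sum over the permutations $\sigma$ of $\I_N$ with their signs.
By independence and (\ref{eqn:D}) on the left, and by (\ref{eqn:W}) on the right,
the result is (\ref{eqn:Markov}). \qed

\subsection{Proof of Theorem \ref{thm:main}}

Apply the DMR to $\Psi_\xi$ with $T=t_M$, and at each time $t_m$ multiply out
\[
\prod_{j=1}^N\{1+\chi_{t_m}(Y_j(t_m))\}
=\sum_{N_m=0}^N \frac{1}{N_m!}
\sum_{\substack{j_1,\dots,j_{N_m} \in \I_N\\ \text{distinct}}}\;
\prod_{a=1}^{N_m}\chi_{t_m}(Y_{j_a}(t_m)).
\]
With $n$ and $s_1,\dots,s_n$ as in (\ref{eqn:rho}), we obtain
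\begin{align*}
\Psi_\xi
&=\sum_{0 \leq N_1,\dots,N_M \leq N}\frac{1}{\prod_m N_m!}
\sum_{\bj\ \text{admissible}}
\rE_{\bu}\bigg[\prod_{a=1}^n \chi_{s_a}(Y_{j_a}(s_a))\;\cD_\xi(T,\bY(T))\bigg]\\
&=\sum_{0 \leq N_1,\dots,N_M \leq N}\frac{1}{\prod_m N_m!}
\int_{S^n} d\bx\,\prod_{a=1}^n \chi_{s_a}(x_a)
\det_{1 \leq a,b \leq n}[\K_\xi(z_a;z_b)].
\end{align*}
The second equality holds for each $(N_1,\dots,N_M)$ separately, by
Lemma \ref{thm:Markov}, (\ref{eqn:zero}) and Lemma \ref{thm:expansion}.
The last integrand is symmetric in the variables attached to any one time,
and it vanishes when two of them coincide.
Hence $(\prod_m N_m!)^{-1}\int_{S^n}$ may be replaced by
$\int_{\prod_m \W_{N_m}(S)}$, which gives
$\Psi_\xi=\mathrm{Det}[1+\K_\xi\chi]$. \qed

\vskip 0.3cm
\noindent{\bf Remark 1} \,
If some $N_m$ exceeds $N$, no $\bj$ is admissible, and the determinant in
Lemma \ref{thm:expansion} vanishes identically.
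So for $\K_\xi$ the finite sum (\ref{eqn:Fred}) is the full Fredholm series.
Its terms converge absolutely by Lemma \ref{thm:Markov}.
We have used neither (M2) nor any continuity of $p$, of $\cM_\xi$ or of the paths.

\vskip 0.3cm
\noindent{\bf Remark 2} \,
For an even number of particles on a circle, the theorem is applied in
\cite{Kat14} with a signed kernel $p$, the antiperiodic heat kernel on
$S=[0,2\pi r)$. There $\rE_{\bu}$ stands for integration against products of these
kernels, and (M1) takes the form
\[
\int_S dy\,p(t-s,y|x)\,\cM_\xi^{u_k}(t,y)=\cM_\xi^{u_k}(s,x), \qquad s<t.
\]
The proof covers this case as well.
The integration still factorizes over the particles.
In (\ref{eqn:one}), the displayed identity removes the times after $s_b$, and the
Chapman--Kolmogorov equation removes the earlier times at which particle $j$ is not
seen. All integrals converge absolutely, since $S$ is bounded and so are
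$p$ and $\cM_\xi$ at fixed times.

\end{document}
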